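# A closed formula for Karoubi's hermitian Bott class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karoubi constructed Bott classes of spinorial quadratic modules from Adams operations on Clifford modules. We give a closed formula for these classes. Taken as the definition, it reduces his main theorem to a factorization of $1+x+\dots+x^{k-1}$ and removes the hypothesis that $k!$ is invertible. It also shows that the corrected class on the spinorial Witt group, known to be 2-torsion, is trivial. One direct calculation identifies our class with Karoubi's.

## 1. Background and results

Let $R$ be a commutative ring containing $1/2$. Modules are finitely generated projective and quadratic forms are nondegenerate. Splitting $R$ into a product, we may assume that ranks are constant.

A *spinorial module* $(V,E)$ is a quadratic module $(V,q)$, a $\mathbb Z/2$-graded module $E=E_0\oplus E_1$, and a graded isomorphism $C(V)\cong\operatorname{End}(E)$, where $C(V)$ is the Clifford algebra. Thus $V$ has even rank $2m$ and $E$ has rank $2^m$. Write $\epsilon$ for the grading involution of $E$.

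The sum of two spinorial modules is $(V\perp V',E\otimes E')$, where $v+v'$ acts by $v\otimes1+\epsilon\otimes v'$. The Grothendieck group of this sum is $K\mathrm{Spin}(R)$. The hyperbolic spinorial module is $H(P)=(P\oplus P^*,\Lambda P)$, with $P$ acting by wedge product and $P^*$ by contraction. The cokernel of $H\colon K(R)\to K\mathrm{Spin}(R)$ is the spinorial Witt group $W\mathrm{Spin}(R)$.

Put $\lambda_t(P)=\sum_j[\Lambda^jP]t^j$. If $\lambda_t(P)=\prod(1+x_it)$ in an extension of $K(R)$, the classical Bott class and the Adams operation are
$$\rho^k(P)=\prod_i(1+x_i+\dots+x_i^{k-1}),\qquad \psi^k(P)=\sum_i x_i^k .$$

### Previous results

For $k!$ invertible in $R$, Karoubi [K, Theorems 3.1, 3.4, 3.6] constructs a homomorphism
$$\rho_k\colon K\mathrm{Spin}(R)\to K(R)[1/k]^\times\quad\text{with}\quad\rho_k\circ H=\rho^k .$$
For odd $k$, he divides $\rho_k$ by a square root of $\rho^k(V)$ due to Serre [K, Lemma 3.5]. He shows that the quotient induces a homomorphism
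$$\bar\rho_k\colon W\mathrm{Spin}(R)\to K(R)[1/k]^\times/\operatorname{Pic}(R)^{(k-1)/2}\tag{1}$$
with 2-torsion image.

His is the only proof I know. It extends Atiyah's power operations [At] to graded Grothendieck groups of Clifford algebras. Brown, Miller, Thompson and Walker [BMTW] later constructed related operations on matrix factorizations, for $k$ prime and over rings containing $1/k$ and the $k$-th roots of unity.

### What is new

In §2 we attach to $(V,E)$ an invertible module $L$, with $E\cong E^*\otimes L$, and an integer polynomial $\sigma_k(V)$ in the exterior powers of $V$. Write $k-1=2a+b$ with $b\in\{0,1\}$, and define
$$\boxed{\ \rho_k(V,E)=[L]^a\,[E]^b\,\sigma_k(V)\in K(R).\ }\tag{2}$$
Square brackets always ignore gradings, so $[E]=[E_0]+[E_1]$.

**Theorem A.** *Let $k\ge1$. We do not assume that $k$ or $k!$ is invertible in $R$.*

1. *The class $\rho_k$ takes sums to products and induces a homomorphism $K\mathrm{Spin}(R)\to K(R)[1/k]^\times$.*
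2. *$\rho_k(H(P))=\rho^k(P)$ for every module $P$.*
3. *For odd $k$, the class $\sigma_k(V)$ is Serre's square root of $\rho^k(V)$, and*
$$\bar\rho_k(V,E)=[L]^{(k-1)/2}.$$
*Hence the homomorphism (1) is well defined and trivial. In particular its image is 2-torsion.*

Karoubi defines his class as $\theta_k(R)$, for an operation $\theta_k$ on modules that is recalled in §3.

**Theorem B.** *If $k!$ is invertible in $R$, then $\theta_k(M)=\rho_k(V,E)\,\psi^k(M)$ for every module $M$. In particular, (2) is Karoubi's class.*

The proof of Theorem A uses only Morita equivalence, symmetric polynomials, and the nilpotence of classes of rank zero. Theorem B is one calculation with the splitting principle, which we prove in the form needed.

Neither proof needs Grothendieck groups of Clifford algebras, power operations on virtual modules, additivity or multiplicativity of Adams operations on Clifford modules, or Galois descent. No result of [K] is used.

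In §4 we recover Karoubi's complements: invariance under $q\mapsto-q$, the higher Bott classes, and the comparison with topology. The separate constructions for Azumaya algebras and twisted $K$-theory in [K, §§5–7] are not treated.

Formula (2) is modelled on Bott's character formula in topology [B], [Ad, §5] and on Serre's square root. Passing to isotropic flags is a known device; see Edidin–Graham [EG] and, in $K$-theory, Oh–Thomas [OT, §5]. A rank-one analogue of the tensor power calculation in §3 appears in [BMTW].

## 2. Proof of Theorem A

We use Morita equivalence in the following form. If $E$ has positive rank, every $\operatorname{End}(E)$-module $F$ is canonically $E\otimes\operatorname{Hom}_{\operatorname{End}(E)}(E,F)$.

### The module $L$

Let $V$ act on $E^*$ by transposes. This gives an isomorphism $C(V)\cong\operatorname{End}(E^*)$. Put
$$L=\operatorname{Hom}_{C(V)}(E^*,E),$$
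where maps of both parities are allowed. By Morita equivalence, $E\cong E^*\otimes L$ as $C(V)$-modules, and $L$ has rank one.

### The class $\sigma_k(V)$

Define a Laurent polynomial $p_k$ by
$$1+x+\dots+x^{k-1}=x^a\,(1+x)^b\,p_k(x).\tag{3}$$
Thus $p_k=x^{-a}+x^{-a+1}+\dots+x^a$ for odd $k$, and $p_k=x^{-a}+x^{-a+2}+\dots+x^a$ for even $k$. In both cases $p_k$ is an integer polynomial in $x+x^{-1}$.

The module $\det V$ is canonically trivial. Indeed, the unit $\epsilon\in C(V)$ anticommutes with $V$. It is therefore locally a unit multiple of the product of an orthogonal basis, and its leading term generates $\det V$. (This is the orientation that is part of the definition in [K].)

Since $V\cong V^*$, it follows that $\Lambda^jV\cong\Lambda^{2m-j}V$. So $t^{-m}\lambda_t(V)$ is a monic polynomial in $t+t^{-1}$. Adjoining roots of monic polynomials to $K(R)$, we can write
$$\lambda_t(V)=\prod_{i=1}^m(1+x_it)(1+x_i^{-1}t).\tag{4}$$
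Set
$$\sigma_k(V)=\prod_{i=1}^m p_k(x_i).$$

This is a symmetric polynomial in the elements $y_i=x_i+x_i^{-1}$. For $j\le m$, the coefficient of $t^j$ in (4) is the $j$-th elementary symmetric function of the $y_i$, plus an integer combination of the lower ones. Hence $\sigma_k(V)$ is a universal integer polynomial in $[\Lambda^1V],\dots,[\Lambda^mV]$. It lies in $K(R)$ and can be computed from any factorization (4).

### Proof of part 1

Each factor of (2) is multiplicative. This is clear for $[E]$, and for $\sigma_k$ it follows from $\lambda_t(V\oplus V')=\lambda_t(V)\lambda_t(V')$.

For $L$, take homogeneous local generators $\phi\in L$ and $\phi'\in L'$. The map
$$\phi\otimes(\epsilon')^{\deg\phi}\phi'\colon\ E^*\otimes E'^*\to E\otimes E'$$
is an isomorphism commuting with $V\oplus V'$. So the invertible module attached to the sum is $L\otimes L'$.

Putting $x_i=1$ shows that $\rho_k(V,E)$ has rank $(2^bp_k(1))^m=k^m$. Elements of $K(R)$ of rank zero are nilpotent [W, §II.4]. Hence $\rho_k(V,E)$ is a unit in $K(R)[1/k]$, and $\rho_k$ extends to the Grothendieck group.

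### Proof of part 2

Write $\lambda_t(P)=\prod_{i=1}^m(1+x_it)$. Since $\Lambda^jP^*\cong\Lambda^{m-j}P\otimes(\det P)^{-1}$, these $x_i$ satisfy (4) for $V=P\oplus P^*$.

For $E=\Lambda P$ we have $[E]=\prod(1+x_i)$ and $E/PE=R$. The module $E^*/PE^*$ is dual to the submodule of $E$ killed by $P$, which is $\det P$. Reducing $E\cong E^*\otimes L$ modulo $P$ therefore gives $L\cong\det P$, so $[L]=\prod x_i$. By (3),
$$\rho_k(H(P))=\prod_i x_i^a(1+x_i)^b\,p_k(x_i)=\rho^k(P).$$

### Proof of part 3

Now $b=0$. By (3) and (4),
$$\rho^k(V)=\prod_i x_i^ap_k(x_i)\cdot x_i^{-a}p_k(x_i^{-1})=\sigma_k(V)^2 .$$
To compare normalizations, let $\zeta$ be a primitive $k$-th root of unity. Then $p_k(x)=\prod_{r=1}^a(x+x^{-1}-\zeta^r-\zeta^{-r})$, so in $K(R)\otimes\mathbb Z[\zeta]$ we have
$$\sigma_k(V)=(-1)^{ma}\prod_{r=1}^a\zeta^{-mr}\lambda_{-\zeta^r}(V).$$
The right side is the definition of Serre's square root in [K, Lemma 3.5]. It is a unit in $K(R)[1/k]$, since it divides $\rho_k(V,E)$. Formula (2) now gives $\bar\rho_k=\rho_k\sigma_k^{-1}=[L]^a$. ∎

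## 3. Proof of Theorem B

We allow vector bundles on a quasi-compact $R$-scheme $X$ in place of modules. Here $K(X)$ is the Grothendieck ring of vector bundles modulo exact sequences. Definition (2) makes sense on $X$ and commutes with pullback.

### Karoubi's definition

For a unit $u$, let $E^{(u)}$ be $E$ with $v\in V$ acting as $vd$, where $d=\operatorname{diag}(1,u)$ on $E_0\oplus E_1$. Since $(vd)(wd)=u\,vw$, the algebra generated by these operators contains all even endomorphisms. It therefore contains $d^{-1}$, and hence is $\operatorname{End}(E)$. Comparing ranks, $C(V,uq)\cong\operatorname{End}(E^{(u)})$.

Suppose that $k!$ is invertible. The symmetric group $S_k$ acts on the graded tensor power $E^{\otimes k}$ with the usual signs. It commutes with the action of $C(V,kq)$ through the diagonal $\delta\colon V\to V^{\oplus k}$. By Morita equivalence,
$$E^{\otimes k}=E^{(k)}\otimes T\tag{5}$$
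for a graded $S_k$-bundle $T$.

Let $c$ be a $k$-cycle. For a graded $S_k$-bundle $F$, put
$$\tau(F)=\sum_U\operatorname{tr}(c\,|\,U)\,\big([\operatorname{Hom}_{S_k}(U,F_0)]-[\operatorname{Hom}_{S_k}(U,F_1)]\big),$$
where $U$ runs over the irreducible representations of $S_k$, realized over $\mathbb Z[1/k!]$. Isotypic components are direct summands, so $\tau$ is additive on exact sequences and commutes with pullback.

The operation of [K, §3] tensors $M$ with $E$, takes the $k$-th tensor power, takes the trace of $c$, and removes the factor $E^{(k)}$. That is,
$$\theta_k(M)=\tau(T\otimes M^{\otimes k}).$$

### Reduction to a Lagrangian

A *Lagrangian* of $V$ is a totally isotropic subbundle of rank $m$. A *flag* is a filtration whose quotients are line bundles. The next two lemmas do not need $k!$ to be invertible.

**Lemma 1.** *If $P\subset V$ is a totally isotropic subbundle, then $(P^\perp/P,\,E/PE)$ is spinorial. If $P$ is a Lagrangian, then $E$ is locally free of rank one over $\Lambda P$, the bundle $N=E/PE$ is invertible, and*
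$$\rho_k(V,E)=[N]^{k-1}\rho^k(P).\tag{6}$$

*Proof.* Since $P^\perp$ anticommutes with $P$, the quotient $P^\perp/P$ acts on $E/PE$. Locally $V=(P\oplus P^*)\perp V'$ with $V'\cong P^\perp/P$, and Morita equivalence gives $E=\Lambda P\otimes E'$ with $E'\cong E/PE$.

An element of $V'$ anticommutes with $P\oplus P^*$, so it acts as $\epsilon\otimes f$ for some $f\in\operatorname{End}(E')$. These $f$ generate $\operatorname{End}(E')$, because $V$ generates $\operatorname{End}(E)$. Comparing ranks, $C(V')\cong\operatorname{End}(E')$. This proves everything except (6).

Let $P$ be a Lagrangian. The filtration $P^jE$ has quotients $\Lambda^jP\otimes N$, so $[E]=[N][\Lambda P]$. The subbundle of $E$ killed by $P$ is $\det P\otimes N$. Reducing $E\cong E^*\otimes L$ modulo $P$ therefore gives $L\cong N^{\otimes2}\otimes\det P$. Finally, $V/P\cong P^*$. So (2) equals its value on $H(P)$ multiplied by $[N]^{2a+b}$. ∎

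**Lemma 2 (splitting principle).** *Given $(V,E)$ and a bundle $M$ on $X$, there is a morphism $Y\to X$ such that $K(X)\to K(Y)$ is injective and, on $Y$, the bundle $M$ has a flag and $V$ has a Lagrangian with a flag.*

*Proof.* Let $F$ be a bundle of rank $n\ge1$. Let $\pi\colon Z\to X$ be its bundle of lines $\mathbb P(F)$ or, if $F$ is quadratic and $n\ge3$, its quadric of isotropic lines. We claim that $\pi^*$ is injective.

Write $Z=\operatorname{Proj}A$, where $A=\operatorname{Sym}F^*$ or $(\operatorname{Sym}F^*)/(q)$. The Koszul complex gives
$$\lambda_{-t}(F^*)\sum_j[A_j]t^j=h(t),\qquad h=1\ \text{ or }\ h=1-t^2\ \text{ respectively.}$$
In both cases $\deg h<n$.

The morphism $\pi$ is flat, projective and finitely presented. By Serre's vanishing theorem, for each bundle $B$ on $Z$ and all large $j$, the sheaf $\pi_*B(j)$ is a bundle and the higher direct images of $B(j)$ vanish. (See [H, III.8.8 and the proof of III.9.9]; locally on $X$ the data come from a noetherian base.)

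Suppose $\pi^*\xi=0$. This relation involves finitely many exact sequences. Applying $\pi_*(-\otimes\mathcal O(j))$ to them gives $\xi[A_j]=0$ for all large $j$. So $f(t)=\xi\sum_j[A_j]t^j$ is a polynomial, and
$$f(t)\,\lambda_{-t}(F^*)=\xi\,h(t).$$
But $\lambda_{-t}(F^*)$ has degree $n>\deg h$, and its leading coefficient is a unit. Hence $f=0$ and $\xi=0$, which proves the claim.

Iterated projective bundles give a flag in $M$. For $V$ we use induction on $m$, the case $m=0$ being trivial.

If $m=1$, then $V$ is the odd part of $C(V)$, so $V=\operatorname{Hom}(E_0,E_1)\oplus\operatorname{Hom}(E_1,E_0)$. The first summand is an isotropic line bundle.

If $m>1$, pass to the quadric of $V$, with its tautological isotropic line $\ell$. By Lemma 1 the induction hypothesis applies to $(\ell^\perp/\ell,\,E/\ell E)$. Take the preimage in $\ell^\perp$ of the resulting Lagrangian and its flag. ∎

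### The calculation

By Lemma 2 we may assume that $V$ has a Lagrangian $P$, and that $P$ and $M$ have flags, with quotients $x_i$ and $z_j$ respectively. Put $N=E/PE$, and let $W=\mathbb Z^k/\mathbb Z(1,\dots,1)$ with its action of $S_k$.

Reducing (5) modulo $P$ gives
$$N\otimes T=E^{\otimes k}/\delta(P)E^{\otimes k}.$$
By Lemma 1, $E^{\otimes k}$ is locally free of rank one over $\Lambda(P\otimes\mathbb Z^k)$. So $N\otimes T$ is locally free of rank one over $\Lambda(P\otimes W)$. Filtering by powers of the augmentation ideal gives an $S_k$-equivariant isomorphism
$$\operatorname{gr}(N\otimes T)\cong\Lambda(P\otimes W)\otimes N^{\otimes k}.\tag{7}$$

The flags filter each of $\Lambda(P\otimes W)$, $N^{\otimes k}$, $T$ and $M^{\otimes k}$ with quotients of the form $\ell\otimes U$. Here $\ell$ is an even line bundle with trivial action and $U$ is a graded integral representation of $S_k$. For such a quotient,
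$$\tau(\ell\otimes U)=[\ell]\,\big(\operatorname{tr}(c\,|\,U_0)-\operatorname{tr}(c\,|\,U_1)\big).$$
Thus $\tau$ is multiplicative on these bundles, and it has the following values.

* Since $\det(1-xc\,|\,W)=(1-x^k)/(1-x)$, we have
$$\tau(\Lambda(P\otimes W))=\prod_i\det(1-x_ic\,|\,W)=\rho^k(P).$$
* We have $\tau(N^{\otimes k})=[N]^{k-1}\tau(N)$, where $\tau(N)=\pm[N]$ according to the parity of $N$. For odd $N$ this uses $(-1)^k\operatorname{sgn}(c)=-1$.
* The cycle $c$ permutes the words of length $k$ in the $z_j$ and fixes only the constant words. So $\tau(M^{\otimes k})=\sum_j z_j^k=\psi^k(M)$.

Apply $\tau$ to (7), cancel the unit $\tau(N)$, and use (6):
$$\tau(T)=[N]^{k-1}\rho^k(P)=\rho_k(V,E).$$
Hence $\theta_k(M)=\tau(T)\,\tau(M^{\otimes k})=\rho_k(V,E)\,\psi^k(M)$. ∎

## 4. Complements

### Rescaling the form

Let $u$ be a unit. Replacing $(q,E)$ by $(uq,E^{(u)})$ changes neither the Lagrangians $P$ nor the quotients $E/PE$. By Lemma 2 and (6), it does not change $\rho_k$. The case $u=-1$ is [K, Theorem 3.2].

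### Higher Bott classes

For a group $G$, let $K^G(R)$ be the Grothendieck ring of representations of $G$ on modules, modulo exact sequences. All the constructions in §§2–3 are canonical, including those in the proof of Lemma 2. So if $G$ acts on $(V,E)$, the same proofs give multiplicativity, the identity $\rho_kH=\rho^k$, and Theorem B in $K^G(R)$.

We use Quillen's natural homomorphism $K^G(R)\to[BG,BGL(R)^+]$, which sends a representation to its classifying map [W, §IV.5]. Since $BGL(R)^+$ is an infinite loop space, each $\xi\in K^G(R)$ induces homomorphisms $\pi_n^s(BG)\to K_n(R)$ on stable homotopy groups for $n\ge1$. They are additive in $\xi$ and natural in $G$.

Let $\Gamma_m$ be the automorphism group of the spinorial module $H(R^m)$, that is, its even Clifford group. It contains $\mathrm{Spin}_{m,m}(R)$ and $GL_m(R)$. Let $(G_m)$ be any of these three sequences of groups, with union $G$. By multiplicativity, the classes
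$$k^{-m}\rho_k(H(R^m))\in K^{G_m}(R)[1/k]$$
are compatible with restriction. The map $BG\to BG^+$ is a stable equivalence, so they define homomorphisms
$$\rho_k\colon\ \pi_n(BG^+)\to\pi_n^s(BG^+)=\varinjlim\pi_n^s(BG_m)\to K_n(R)[1/k]\qquad(n\ge1).$$

For $G=\mathrm{Spin}(R)$, the source is $K\mathrm{Spin}_n(R)$. On an element represented by a flat spinorial bundle of rank $2m$ over a homology sphere, the value is the reduced class of $k^{-m}\rho_k$ of that bundle. By Theorem B, this is the homomorphism of [K, Theorem 3.9] when $k!$ is invertible.

For $G=GL(R)$ we obtain the classical $\rho^k$ on $K_n(R)$. Naturality in $G$ then gives $\rho_k\circ H=\rho^k$, where $H\colon K_n(R)\to\pi_n(B\Gamma^+)$ and $\Gamma=\bigcup\Gamma_m$.

For $n\ge2$, the map $H$ factors through $K\mathrm{Spin}_n(R)$. Indeed, $K_n(R)$ is then computed from the elementary subgroup of $GL(R)$. This subgroup is perfect, so it lies in the kernel $\mathrm{Spin}(R)$ of the norm $\Gamma\to R^\times$. For $n=1$ the identity is to be read with $\Gamma$, since $GL(R)$ need not lie in $\mathrm{Spin}(R)$.

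### Topology

Let $R$ be the ring of real continuous functions on a compact space. Let $V$ be a $\mathrm{Spin}(8n)$-bundle and $E$ its real spinor bundle. Clifford multiplication is self-adjoint for the standard metric on $E$, so $L$ is trivial. By (2) and (3), $\rho_k(V,E)$ is associated with the real virtual representation of $\mathrm{Spin}(8n)$ whose character is
$$\prod_{i=1}^{4n}(x_i^{1/2}+x_i^{-1/2})^b\,p_k(x_i)=\prod_{i=1}^{4n}\frac{x_i^{k/2}-x_i^{-k/2}}{x_i^{1/2}-x_i^{-1/2}} .$$
Bott's formula [B], [Ad, §5] states that the topological class $\rho^k_{\rm top}(V)$ is associated with the real virtual representation having this character. Hence $\rho_k=\rho^k_{\rm top}$, which is [K, Theorem 4.2].

### A correction

Theorem A(3) contradicts an example near the end of [K, §4]. There $\bar\rho_k$ is said to be nontrivial over $S^{8n+2}$ for certain odd $k$, because $\rho^k_{\rm top}(V)$ is not a square. This does not follow. The equation $\bar\rho_k=1$ says that $\rho^k_{\rm top}(V)$ equals the square *root* $\sigma_k(V)$, which need not itself be a square. Bott's formula above confirms that $\rho^k_{\rm top}(V)=\sigma_k(V)$ for odd $k$, independently of §3. The statement of [K, Theorem 3.6] is unaffected.
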